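\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Small Cores of Cubelike Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cayley graphs on the groups $\Z_2^n$ are called \emph{cubelike}. Man\v{c}inska, Pivotto, Roberson and Royle proved that if the core of a cubelike graph has at most $32$ vertices, then it is again cubelike. Their proof uses the computer classification of the transitive groups of degree $32$, and passes $677116$ candidate graphs through nine tests. Here we give a self-contained proof that can be checked by hand and uses no classification of groups or graphs. It is an induction on the blocks of the group that translations induce on the core.
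\end{abstract}

\section{Introduction}

A map between the vertex sets of two graphs is a \emph{homomorphism} if it takes edges to edges. Among the subgraphs of a finite graph $Z$ to which $Z$ has a homomorphism, a smallest one is unique up to isomorphism, and is called the \emph{core} of $Z$. A graph is \emph{cubelike} if its vertices can be labelled bijectively by some $\Z_2^n$ so that the adjacency of two vertices depends only on the sum of their labels. The following was posed as a question by Ne\v{s}et\v{r}il and \v{S}\'amal~\cite{NS}, and as a conjecture in~\cite{MPRR}.

\begin{conj}\label{conj}
Every cubelike graph has a cubelike core.
\end{conj}

Man\v{c}inska, Pivotto, Roberson and Royle~\cite[Theorem 8.2]{MPRR} verified this for small cores, with no restriction on the size of the host graph.

\begin{theorem}\label{thm:main}
Let $Z$ be a cubelike graph whose core $X$ has at most $32$ vertices. Then $X$ is cubelike.
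\end{theorem}

Their argument is by hand up to $16$ vertices. For $32$ vertices they use the catalogue of transitive groups of Cannon and Holt~\cite{CH} to generate all connected vertex-transitive graphs, and then eliminate the non-cubelike ones by computer. We know of no other proof. Among related results, Rao and Tan~\cite{RT} proved the conjecture for graphs of very small or very large degree, and they report that Rotheram~\cite{Rot} proved it for cores with a primitive automorphism group.

We prove Theorem~\ref{thm:main} without a computer. Translating $Z$ and then retracting onto $X$ gives an automorphism of $X$, and we work with the group $G$ generated by these automorphisms in place of $\aut(X)$. This has two advantages. First, the retraction passes to the blocks and quotients of $G$, so we can use induction even though these need not be cores. Second, a short Fourier argument severely limits the dimensions of the irreducible representations of $G$ on the vertices. The few configurations that induction does not reach all contain a $K_{2,3}$-free orbital graph with at most two components, and from such a graph the labelling can be read off directly.

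The starting point is taken from earlier work. The vector space that we use underlies the cubelike hull of~\cite{NS,BNT,MPRR}. Equation~\eqref{eq:key} and Lemma~\ref{lem:cover} are versions of Theorems 6.1 and 7.2 of~\cite{MPRR}, and we reprove each in a few lines. Other classical ideas are credited where they appear.

\section{Preliminaries}

\paragraph{Cores.} We need two standard facts~\cite{HT}. If $X$ is the core of $Z$, then every homomorphism from $X$ to itself is an automorphism, and there is a \emph{retraction} from $Z$ to $X$, that is, a homomorphism fixing each vertex of $X$.

\paragraph{Orbitals and blocks.} Let $G$ be a transitive permutation group on a finite set $X$. Its \emph{orbitals} are its orbits on $X\times X$, and $r(x,y)$ denotes the orbital containing $(x,y)$. All our orbitals will be symmetric. Thus a non-diagonal orbital $R$ is a regular graph, and we write $R(x)$ for the neighborhood of $x$. An \emph{orbital graph} is a union of non-diagonal orbitals. A graph is \emph{$K_{2,3}$-free} if no two distinct vertices have three common neighbors.

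A \emph{block system} is a $G$-invariant partition of $X$, and its parts are \emph{blocks}. For example, the components of an orbital graph are blocks. We write $G_B$ for the stabilizer of a block $B$. An orbital is \emph{inside} $B$ if it meets $B\times B$, and \emph{between} $B$ and $B'$ if it meets $B\times B'$. A block, possibly $X$ itself, is \emph{minimal} if it is minimal among blocks with more than one point. In that case $G_B$ is primitive on $B$.

\paragraph{Eigenspaces.} The adjacency matrices $A_R$ of the orbitals form a basis of the algebra of real matrices commuting with $G$. When they are all symmetric this algebra is commutative, and $\mathbb{R}^X$ is the orthogonal sum of their common eigenspaces. We call these simply the \emph{eigenspaces}. The projections onto them form another basis of the algebra. Consequently the $G$-invariant subspaces of $\mathbb{R}^X$ are exactly the sums of eigenspaces.

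\section{First Observations}

We identify the subsets of a finite nonempty set $X$ with the vectors of $\Z_2^X$, and a point $x$ with $\{x\}$. A vector is \emph{odd} or \emph{even} according to its size.

\begin{definition}
A \emph{sum structure} on $X$ is a map $\rho$ from the odd vectors to $X$ such that $\rho(x)=x$ for all $x\in X$, and such that
\[
\pi_v\colon x\mapsto\rho(v+x)
\]
is a permutation of $X$ for every even $v$. Its \emph{group} is the group $G$ generated by the $\pi_v$. Orbitals, blocks and eigenspaces always refer to this group. A \emph{linear labelling} is a bijection $\lambda\colon X\to\Z_2^t$ such that $r(x,y)$ depends only on $\lambda(x)+\lambda(y)$.
\end{definition}

We will prove the following statement.

\begin{theorem}\label{thm:sum}
Every sum structure on at most $32$ points has a linear labelling.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sum}]
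Let $Z$ be a Cayley graph on $\Z_2^n$ and let $\varphi$ be a retraction onto $X$. For an odd set $w$ of vertices of $X$, add up its members in $\Z_2^n$ and apply $\varphi$, and call the result $\rho(w)$. Each $\pi_v$ is a translation of $Z$ followed by $\varphi$, restricted to $X$. It is therefore an automorphism of the core $X$. So $\rho$ is a sum structure and the edge set of $X$ is a union of its orbitals. A linear labelling now shows that $X$ is cubelike.
\end{proof}

From now on $\rho$ is a sum structure on a set $X$. For odd $w$, the permutation $\pi_{w+x}$ takes $x$ to $\rho(w)$ and $y$ to $\rho(w+x+y)$. Hence
\begin{equation}\label{eq:key}
r\bigl(\rho(w),\,\rho(w+x+y)\bigr)=r(x,y)\qquad\text{for all odd $w$ and all $x,y\in X$.}
\end{equation}
In particular $\rho(w)\ne\rho(w+x+y)$ when $x\ne y$. The permutation $\pi_{x+y}$ swaps $x$ and $y$, so $G$ is transitive and its orbitals are symmetric. Taking $w=z$ in~\eqref{eq:key} gives $r(z,\pi_{x+y}z)=r(x,y)$ for all $z\in X$, so for $x\neq y$ this permutation is a \emph{shift} of the orbital in the sense of~\cite{LLT}.

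\begin{lemma}\label{lem:small}
The size of $X$ is a power of two. If $|X|\le4$, then $G$ is a regular elementary abelian $2$-group, and there is a linear labelling.
\end{lemma}

\begin{proof}
Fix $z\in X$, and count the pairs $(v,x)$ with $v$ even and $\rho(v+x)=z$. This gives $2^{|X|-1}=|X|\,|\rho^{-1}(z)|$. The cases $|X|\le2$ are trivial. If $|X|=4$, then by~\eqref{eq:key} the map $\rho$ takes any three points to the fourth. So under any identification of $X$ with $\Z_2^2$ it is the sum, and $G$ is the group of translations.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $Y$ be an orbital graph of valency $d$. Each component of $Y$ has at most $2^d$ vertices, with equality only if it is the $d$-cube $Q_d$. Any two distinct vertices of $Y$ have an even number of common neighbors.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be the neighbors of $x$. Applying $\pi_{w+x}$ shows that the neighbors of $\rho(w)$ are the $d$ distinct points $\rho(w+x+y_i)$. Hence $I\mapsto\rho\bigl(x+\sum_{i\in I}(x+y_i)\bigr)$, for $I\subseteq\{1,\dots,d\}$, is a covering map from $Q_d$ onto the component of $x$. The walks of length two from $x$ correspond to the ordered pairs $(i,j)$, and end at $\rho(x+y_i+y_j)$. Exchanging $i$ and $j$ pairs off those ending at any given vertex other than $x$.
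\end{proof}

Given a block system $\cB$, we write $\bar G$ for the group induced on $\cB$ and $N$ for the kernel of this action. We write $\bar r(x,y)$ for the orbital of $\bar G$ that contains the pair formed by the blocks of $x$ and $y$.

\begin{lemma}\label{lem:blocks}
Let $\cB$ be a block system.
\begin{enumerate}
\item[(i)] There is a sum structure on $\cB$ whose group is $\bar G$.
\item[(ii)] The map $\rho$ restricts to a sum structure on each $B\in\cB$, whose group is induced by a subgroup of $G_B$.
\item[(iii)] The group $N$ is transitive on each block of $\cB$.
\item[(iv)] Suppose that $\cC$ is a block system whose blocks meet those of $\cB$ in at most one point. Then $X$ is partitioned into rectangular arrays whose rows are blocks of $\cB$ and whose columns are blocks of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ and $y$ lie in a common block, then by~\eqref{eq:key} so do $\rho(w)$ and $\rho(w+x+y)$. Thus the block of $\rho(w)$ depends only on the set of blocks that $w$ meets in an odd number of points. This gives (i) and (ii). It also shows that $\pi_{x+y}\in N$, which gives (iii). For (iv), the images of a block $C\in\cC$ under $N$ meet the same blocks of $\cB$ as $C$ does, and by (iii) they cover those blocks.
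\end{proof}

\section{Constructing Linear Labellings}

We use two constructions. The first resembles the familiar method of following parallel edges in a rectagraph~\cite[Section 4.3]{BCN}.

\begin{lemma}\label{lem:free}
If some $K_{2,3}$-free orbital graph has at most two components, then there is a linear labelling.
\end{lemma}

\begin{proof}
Let $Y$ be such a graph. Let $K$ be the group of even vectors $u$ such that $\rho(w+u)=\rho(w)$ for all odd $w$. Take a path $a,b,c$ in $Y$ and put $d=\rho(a+b+c)$. By~\eqref{eq:key}, $a,b,c,d$ is a $4$-cycle. For any odd $w$, equation~\eqref{eq:key} also shows that the distinct vertices $\rho(w+a+b)$ and $\rho(w+b+c)$ have the common neighbors
\[
\rho(w),\qquad \rho(w+a+c),\qquad \rho(w+a+b+c+d),
\]
and that the second of these differs from the other two. So the first and third coincide, and $a+b+c+d\in K$.

Now work modulo $K$. The map $\rho$ is still defined, and the points of $X$ remain distinct. We have just shown that if $b$ and $c$ are adjacent, then the sum $a+b$ along any edge at $b$ is also the sum along an edge at $c$. So the same set of sums occurs at every vertex of a component $B$. It follows that $B$ is a coset of the subspace spanned by these sums.

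Fix $b_0\in B$. If $B=X$, let $A=B$. Otherwise choose $p\in X\setminus B$ and let $A=B\cup(B+b_0+p)$. In both cases $A$ is an affine subspace with $|X|$ elements. The sum of any two elements of $A$ has the form $b+b_0$ or $b+p$ with $b\in B$, so it is a sum of two points of $X$. By~\eqref{eq:key}, $\rho$ is therefore injective on $A$, and $r(\rho(w),\rho(w'))$ depends only on $w+w'$ for $w,w'\in A$. The inverse of the bijection $\rho\colon A\to X$ gives a linear labelling.
\end{proof}

The second construction provides the induction step.

\begin{lemma}\label{lem:glue}
Let $\cB$ be a block system whose sum structure has a linear labelling. Then $X$ has a linear labelling in each of the following cases.
\begin{enumerate}
\item[(a)] Some $B\in\cB$ has a linear labelling, and there is only one orbital between any two distinct blocks of $\cB$.
\item[(b)] There is a block system $\cC$, whose blocks meet those of $\cB$ in at most one point, such that $r(x,y)$ is determined by $\bar r(x,y)$ and by whether $x$ and $y$ lie in the same block of $\cC$.
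\end{enumerate}
\end{lemma}

\begin{proof}
We label $x$ by $(\mu(x),\nu(x))$, where $\mu(x)$ is the label of its block and $\nu$ maps each block of $\cB$ bijectively to the same group $\Z_2^s$. Then $\mu(x)+\mu(y)$ determines $\bar r(x,y)$.

In case (a), define $\nu$ by carrying the labelling of $B$ to each other block with an element of $G$. Then $r(x,y)$ is determined by $\nu(x)+\nu(y)$ if $\mu(x)=\mu(y)$, and by $\bar r(x,y)$ otherwise.

In case (b), define $\nu$ by labelling the columns of each array of Lemma~\ref{lem:blocks}(iv) arbitrarily. As $G$ permutes the arrays, $\bar r(x,y)$ determines whether $x$ and $y$ lie in the same array. If they do, then they lie in the same block of $\cC$ exactly when $\nu(x)+\nu(y)=0$.
\end{proof}

\section{Eigenvectors}

The next lemma is where we profit most from the choice of $G$. Its proof uses the standard Fourier expansion of a function on the cube.

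\begin{lemma}\label{lem:eig}
Every eigenspace $W$ is spanned by $\pm1$-valued functions. If $\dim W>1$, then some $\pm1$-valued function is the sum of three nonzero members of $W$ with disjoint supports.
\end{lemma}

\begin{proof}
Fix $x_0\in X$, and let $\Psi$ be the group of functions $\psi\colon X\to\{\pm1\}$ with $\psi(x_0)=1$. Extend each to $\Z_2^X$ by $\psi(w)=\prod_{x\in w}\psi(x)$. On the even vectors these are the distinct characters, and so on the odd vectors they form a basis for the real functions.

For $f\in W$, write $f\circ\rho=\sum_\psi c_\psi\psi$. For every even $v$, the space $W$ contains
\[
f\circ\pi_v=\sum_{\psi\in\Psi}c_\psi\,\psi(v)\,\psi .
\]
Multiplying by $\psi(v)$ and averaging over $v$, we find that $\psi\in W$ whenever $c_\psi\ne0$. Taking $v=0$ now proves the first statement.

Next let $f\in W$ be $\pm1$-valued. If only one $c_\psi$ is nonzero, then $f\circ\pi_v=\pm f$ for all $v$. In that case $f$ spans a $G$-invariant subspace, and $\dim W=1$. Otherwise take distinct $\psi$ and $\psi\alpha$ with nonzero coefficients. The coefficient of $\alpha$ in $(f\circ\rho)^2=1$ vanishes, so some other pair $\psi\beta,\psi\alpha\beta$ also has nonzero coefficients. Hence $W$ contains the four functions
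\[
\tfrac14\,\psi\,(1\pm\alpha)(1\pm\beta),
\]
which have disjoint supports and sum to $\psi$. None of $\alpha,\beta,\alpha\beta$ is constant on $X$, so at least three of the four are nonzero. If all four are nonzero, replace two of them by their sum.
\end{proof}

\section{Small Cores}

We now prove Theorem~\ref{thm:sum}. Let $X$ be a smallest counterexample, so that $|X|\in\{8,16,32\}$. Every smaller sum structure given by Lemma~\ref{lem:blocks} has a linear labelling, and by Lemma~\ref{lem:free},
\begin{equation}\label{eq:nofree}
\text{no orbital graph with at most two components is $K_{2,3}$-free.}
\end{equation}
We first rule out minimal blocks with at least four points, and then those with two.

\subsection{Minimal blocks with at least four points}

Suppose that $B$ is a minimal block with $|B|\ge4$, and let $\cB$ be its block system.

\begin{lemma}\label{lem:2trans}
The group $G_B$ is $2$-transitive on $B$.
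\end{lemma}

\begin{proof}
Suppose that the non-diagonal orbitals inside $B$ are $R_1,\dots,R_s$ with $s\ge2$, and that their valencies are $d=d_1\le\dots\le d_s$. These sum to $|B|-1$. By primitivity each $R_i$ is connected and non-bipartite on $B$, so $2^d>|B|$ by Lemma~\ref{lem:cover}. Hence either $|B|=16$ and $d\ge5$, or $|B|=32$ and $d\ge6$.

No $d_i$ is coprime to $d_s$. This is a theorem of Weiss (see~\cite[Section 17]{Wie}), whose proof we recall. If $\gcd(d_i,d_s)=1$, then $G_x$ is transitive on $R_i(x)\times R_s(x)$, so this set lies in one orbital $R_j$. By the maximality of $d_s$, all $d_i>1$ points of $R_i(x)$ have the same $R_j$-neighborhood. By primitivity so do all points of $B$, which is absurd.

When $|B|=32$, it follows that $d_s$ is not a prime power, since $31$ is prime. Also $d_s<20$, as otherwise $s=2$ and the two valencies are coprime. Trying $d_s=6,10,12,14,15,18$, and adding the cases with $|B|=16$, we are left with the valencies
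\[
(5,10),\quad(6,9),\quad(5,5,5),\quad(6,10,15),\quad(7,10,14),\quad(9,10,12).
\]
By Lemma~\ref{lem:cover}, a pair in $R_i$ has an even number $2c_i$ of common $R_1$-neighbors. Counting paths of length two gives $\sum_i c_id_i=\binom d2$. Since $R_1$ has at most two components, \eqref{eq:nofree} shows that some $c_i\ge2$. For the valencies listed, the only such solutions are
\[
10=2\cdot5,\qquad 21=3\cdot7,\qquad 36=4\cdot9,\qquad 36=3\cdot12.
\]
In each of them exactly one $c_i$ is nonzero, and $2c_i>d/2$. So any two $R_i$-neighbors of a point have a common $R_1$-neighbor, and are therefore $R_i$-adjacent. The connected graph $R_i$ is then complete on $B$, contrary to $s\ge2$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $B'\in\cB$ be another block, and suppose that $G_B\cap G_{B'}$ is $2$-transitive on $B$. Then between $B$ and $B'$ there is either one orbital, or there are two and one of them is a perfect matching.
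\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}(iii), each orbital between $B$ and $B'$ forms a regular bipartite graph on $B\cup B'$. If there is more than one, choose one with degree $j\le|B|/2$ in this graph. Any two points of $B$ have the same number $c$ of common neighbors in $B'$, and $j(j-1)=c(|B|-1)$. As $|B|\in\{4,8,16\}$, either $j=1$ or $(|B|,j,c)=(16,6,2)$. In the latter case $X=B\cup B'$ and the orbital is connected and $K_{2,3}$-free, contrary to~\eqref{eq:nofree}. So it is a perfect matching, and by $2$-transitivity the unmatched pairs of $B\times B'$ lie in one orbital.
\end{proof}

Suppose first that $N$ is $2$-transitive on $B$, and hence on every block of $\cB$. Let $\cC$ be the block system in which $x$ and $y$ lie together when their stabilizers in $N$ are equal. Its blocks meet those of $\cB$ in at most one point. Points matched as in Lemma~\ref{lem:link} have equal stabilizers in $N$. So that lemma shows that Lemma~\ref{lem:glue}(b) applies, a contradiction.

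Thus $N$ is not $2$-transitive on $B$. In particular $N\ne G_B$, so $\bar G$ is not regular. By Lemma~\ref{lem:small} we must have $|\cB|=8$ and $|B|=4$. Now $G_B$ induces $A_4$ or $S_4$ on $B$, and $N$ induces the Klein four-group on every block. So $N$ is an abelian $2$-group which is not central in $G$, and $3$ divides $|\bar G|$.

The group $\bar G$ has no block of size two. Otherwise its action on the four such blocks and the kernel of that action would both be $2$-groups, the former by Lemma~\ref{lem:small}. By Lemma~\ref{lem:cover}, an orbital of $\bar G$ of valency at most three has components $K_2$, $C_4$, $K_4$ or $Q_3$. Except for $K_4$, their antipodal pairs would be blocks of size two. So the non-diagonal orbitals of $\bar G$ are either $K_8$ alone, or $2K_4$ and $K_{4,4}$. Let $\bar R$ be the orbital $K_8$ or $K_{4,4}$, and let $B'$ be adjacent to $B$ in $\bar R$.

The group $G_B\cap G_{B'}$ has index $7$ or $4$ in $G_B$. It thus contains a Sylow $3$-subgroup of $G_B$ as well as $N$, and so is $2$-transitive on $B$. If there is only one orbital between $B$ and $B'$, then Lemma~\ref{lem:glue}(a) applies, either to $\cB$ or to the system of two blocks of size $16$. So by Lemma~\ref{lem:link}, some orbital $R$ matches each pair of $\bar R$-adjacent blocks, and has no other edges.

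The union of $R$ with the non-diagonal orbital inside $B$ is connected, so the sums $x+y$ along its edges span the even vectors. Hence $G$ is generated by the elements $g=\pi_{v+x+y}\,\pi_v^{-1}$, where $v$ is even and $xy$ is such an edge. By~\eqref{eq:key}, $r(z,gz)=r(x,y)$ for all $z$. If $x$ and $y$ lie in the same block, then $g$ belongs to the abelian group $N$. If $xy\in R$ and $h\in N$, then $ghz$ and $hgz$ are both $R$-neighbors of $hz$ in the block of $gz$, so they are equal. In both cases $g$ centralizes $N$. Thus $N$ is central in $G$, a contradiction.

\subsection{Minimal blocks with two points}

We now know that every minimal block has two points. Fix a system $\cB$ of such blocks, and let $\tau$ be the permutation that swaps the two points of each. It commutes with $G$, and lies in $G$ because it equals $\pi_{x+\tau x}$. For an orbital $R$, put $\tau R=\{(x,\tau y):(x,y)\in R\}$. Then $\bar r(x,y)$ determines the set $\{R,\tau R\}$ with $R=r(x,y)$. Call $R$ \emph{split} if $R\ne\tau R$. Let $k$ be the number of pairs $\{R,\tau R\}$ of split orbitals. Here and below the diagonal orbital is included in our counts.

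\begin{lemma}\label{lem:fewer}
If $C$ is a block disjoint from $\tau C$, then there are fewer than $k$ orbitals inside $C$.
\end{lemma}

\begin{proof}
The orbitals inside $C$ are split and belong to different pairs. If every split pair had a member inside $C$, then Lemma~\ref{lem:glue}(b) would apply to the block system of $C$.
\end{proof}

Taking $C$ to be a point shows that $k\ge2$. Call $f\in\mathbb{R}^X$ \emph{odd} if $f\circ\tau=-f$. The odd functions form a $G$-invariant space of dimension $|X|/2$, and we call the eigenspaces contained in it \emph{odd}. On this space $A_{\tau R}$ acts as $-A_R$, and the matrices $A_R$, one from each split pair, are linearly independent. So there are exactly $k$ odd eigenspaces.

For an odd eigenspace $W$, let $\cC_W$ be the partition of $X$ into the maximal sets on which all members of $W$ are constant. It is a block system. Since $W$ contains a $\pm1$-valued function, each of its blocks $C$ is disjoint from $\tau C$.

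\begin{lemma}\label{lem:dims}
An odd eigenspace $W$ has dimension $4$ or at least $6$. If it has dimension $4$, then $\cC_W$ has eight blocks, and $W$ contains $\one_C-\one_{\tau C}$ for each $C\in\cC_W$.
\end{lemma}

\begin{proof}
Let $m=\dim W$ and $2\ell=|\cC_W|$, so that $\ell$ is a power of two. The functions $\one_C-\one_{\tau C}$ span a $G$-invariant space of dimension $\ell$ which contains $W$. If $m=1$, then $X=C\cup\tau C$. Every pair $\{R,\tau R\}$ then has a member inside $C$, contrary to Lemma~\ref{lem:fewer}.

So $W$ contains three functions as in Lemma~\ref{lem:eig}, and $m\ge3$. Extend them to a basis of $W$ by $m-3$ functions with values $\pm1$. At each point exactly one of the first three is nonzero, and its value is $\pm1$. Hence $2\ell\le6\cdot2^{m-3}$, and
\[
m\le\ell\le3\cdot2^{m-3}.
\]
This excludes $m=3$, and gives $\ell=4$ when $m=4$. If $m=5$, then $\ell=8$. The orthogonal complement of $W$ in the $\ell$-dimensional space is then a sum of odd eigenspaces of total dimension three, which we have just excluded.
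\end{proof}

In particular $|X|\ge16$ and $k\le4$.

\begin{lemma}\label{lem:no4}
No odd eigenspace has dimension $4$.
\end{lemma}

\begin{proof}
Suppose that $W$ does, and let $C\in\cC_W$. If $|X|=16$, then $k=2$ and $|C|=2$, contrary to Lemma~\ref{lem:fewer}. So $|X|=32$ and $|C|=4$. As $C$ is not minimal, there are at least three orbitals inside it. Hence $k=4$, and all four odd eigenspaces have dimension $4$.

Let $C_1,\dots,C_4$ be the blocks of the four corresponding systems that contain a given point $x$. The functions $\one_{C_i}-\one_{\tau C_i}$ are mutually orthogonal. So for $i>1$ we have $|C_1\cap C_i|=|C_1\cap\tau C_i|$, and this number is $1$ or $2$. If it is $1$, then Lemma~\ref{lem:blocks}(iv) partitions $X$ into two $4\times4$ arrays. Joining points in the same row or column gives an orbital graph consisting of two copies of $K_4\cart K_4$, contrary to~\eqref{eq:nofree}.

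Thus $C_1\cap C_i=\{x,y_i\}$ with $y_i\ne x$, and the rest of $C_i$ is the image under $\tau$ of the rest of $C_1$. Since the $C_i$ are distinct, so are $y_2,y_3,y_4$. Each is fixed by $G_x$, so there are four orbitals inside $C_1$. This contradicts Lemma~\ref{lem:fewer}.
\end{proof}

We are left with $|X|=32$ and $k=2$. Take $R$ in the split pair that does not contain the diagonal. A point has at most one $R$-neighbor in each of the other blocks of $\cB$, so $R$ has valency $d\le15$. Choose one point $x$ from each block, and use the functions $\one_x-\one_{\tau x}$ as a basis for the odd functions. In this basis $A_R$ acts by a symmetric $16\times16$ matrix $S$ with zero diagonal, and each row has $d$ nonzero entries, all equal to $\pm1$.

Since $k=2$ and $\tr S=0$, the eigenvalues of $S$ are $a$ and $-b$ for some $a,b>0$. The diagonal of $(S-aI)(S+bI)=0$ shows that $ab=d$. By Lemma~\ref{lem:eig}, each of the two eigenspaces contains a nonzero vector whose coordinates lie in $\{0,\pm1\}$, with at most $\lfloor16/3\rfloor=5$ of them nonzero. So $a$ and $b$ are integers, and $a,b\le4$.

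We finish with a trace argument of the kind used by Benson~\cite{Ben}. For $xy\in R$, the permutation $\pi_{x+y}$ moves every point to one of its $R$-neighbors. So it acts on the odd functions by a signed permutation matrix $M$ whose nonzero entries agree with those of $S$. Thus $\tr M=0$ and $\tr(SM)=16$. The projection onto the $a$-eigenspace is $(S+bI)/(a+b)$. Hence this eigenspace has dimension $16b/(a+b)$, and $M$ has trace $16/(a+b)$ on it. This trace is a sum of roots of unity, so $a+b$ divides $16$. We cannot have $a=b=4$, because $d\le15$. Nor can $\{a,b\}=\{1,3\}$, which gives an eigenspace of dimension $4$. Therefore $a=b\in\{1,2\}$.

If $a=1$, then $R$ is a perfect matching. An edge of $R$ is then a block $C$, disjoint from $\tau C$, with two orbitals inside it. This contradicts Lemma~\ref{lem:fewer}.

If $a=2$, then $d=4$ and $S^2=4I$, so
\[
|R(x)\cap R(z)|=|R(x)\cap R(\tau z)|\qquad\text{for all }z\notin\{x,\tau x\}.
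\]
The neighborhoods of a point and of its image under $\tau$ are always disjoint. So both sides are at most two, and $R$ is $K_{2,3}$-free. Moreover, if $z\ne x$ has a common neighbor with $x$, then so does $\tau z$. The component of $x$ is therefore $\tau$-invariant, and contains the ten points of $\{x,\tau x\}\cup R(x)\cup R(\tau x)$. Its size is a power of two, so it is at least $16$, contrary to~\eqref{eq:nofree}.

This completes the proof of Theorem~\ref{thm:sum}, and with it that of Theorem~\ref{thm:main}.\qed

\section{Discussion}

Let $X$ be the core of a cubelike graph. Since $G\le\aut(X)$, every orbital graph of $\aut(X)$ is also an orbital graph of $G$. So when $X$ has at most $32$ vertices, the proof gives a single labelling that shows all of these graphs to be cubelike at once. As in~\cite{MPRR}, a counterexample to Conjecture~\ref{conj} must have a core with at least $64$ vertices, and so must itself have at least $128$.

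The lemmas of Sections 3 to 5 hold for cores of any size, and they recover the principal structural results of~\cite{MPRR}. Let $Y$ be an orbital graph of $\aut(X)$, of valency $d$. The automorphism $\pi_{x+y}$ swaps $x$ and $y$, so $Y$ is generously transitive. By~\eqref{eq:key}, $\rho$ is a retraction onto $Y$ from the cubelike graph in which two odd vectors are adjacent when their sum is an edge of $Y$. The proof of Lemma~\ref{lem:cover} shows that $Q_d$ covers each component of $Y$. Lemma~\ref{lem:eig} adds a further necessary condition: the eigenvalues of $Y$ are not only integers, but have eigenspaces spanned by $\pm1$-valued vectors.

The bound $32$ is used only in Section 6. At $64$ points there are more possibilities for primitive blocks, and there is room for eight odd eigenspaces in place of four. Our argument does not settle that case.

\end{document}
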